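\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\m{\mathbf m}
\def\d{\mathrm d}\def\e{\mathrm e}\def\h{\mathbf h}\def\vv{\varepsilon}
\def\<{\langle}\def\>{\rangle}\def\dist{\operatorname{dist}}
\def\Var{\operatorname{Var}}\def\TV{\mathrm{TV}}

\title{\bf Cheeger Inequality and Spectral Gap without Symmetry: Monotone SPDEs and Stochastic Fast-Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Wang proved the strong Feller property for stochastic fast-diffusion equations, and named weak dissipativity and non-symmetry as the obstacles to stronger conclusions. We show that every strong Feller SPDE with monotone drift and additive noise which has an invariant probability measure is exponentially ergodic, and that this measure satisfies the Cheeger and Poincar\'e inequalities. Neither symmetry nor any dissipativity beyond monotonicity is assumed. The same argument extends to non-symmetric diffusions E.~Milman's dimension-free equivalence of concentration, spectral gap and isoperimetry. For stochastic fast-diffusion equations we find the exact order of the isoperimetric inequality and, under an explicit condition on the noise, prove that the semigroup is compact and has a spectral gap in $L^2$.
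\end{abstract}

\section{Introduction}

Wang \cite{W07} used a dimension-free Harnack inequality to show that the semigroup of a stochastic porous medium equation is ultrabounded and compact on $L^2(\mu)$, where $\mu$ is the invariant measure. Liu \cite{Liu} obtained compactness and a spectral gap for other strongly dissipative drifts. For the fast-diffusion equation
$$\d X_t=\Delta(|X_t|^{r-1}X_t)\,\d t+Q\,\d W_t,\qquad 0<r<1,$$
Liu and Wang \cite{LW} proved a Harnack inequality and the strong Feller property. They observed that hypercontractivity already fails for the model operator $\Delta-\nabla|\cdot|^{r+1}$ on $\R^d$, and that weak dissipativity and non-symmetry prevented them from going further. Later work gave exponential convergence in a weighted supremum norm \cite[Theorem 5.1]{W15}, and slower rates for weakly dissipative equations with degenerate noise \cite{LT,BT}. These results rest on quantitative dissipativity. They give neither a functional inequality for $\mu$ nor a spectral gap in $L^2(\mu)$.

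For \emph{symmetric} diffusions, convexity alone is enough. Every log-concave probability measure on $\R^d$ satisfies Cheeger's inequality \cite{KLS,Bo}. By a theorem of E.~Milman \cite{M}, its Cheeger constant is determined, up to universal factors, by the first moments of Lipschitz functions. The proofs use localization or the concavity of the isoperimetric profile. These tools are unavailable for a monotone drift without symmetry, because $\mu$ is then unknown and need not be log-concave. The aim of this paper is to prove such results from the dynamics alone.

Let $\mu$ be a probability measure on a complete separable metric space. For a Borel set $B$, put $B^\vv=\{x:\dist(x,B)<\vv\}$ and
$$\mu^+(B)=\liminf_{\vv\downarrow0}\frac{\mu(B^\vv)-\mu(B)}\vv,\qquad
\h(\mu)=\inf_{0<\mu(B)<1}\frac{\mu^+(B)}{\mu(B)\wedge(1-\mu(B))}.$$
It is classical (see \cite[\S\S1--2]{M}) that if $\h(\mu)>0$, then Lipschitz functions have an exponential moment and satisfy
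\begin{equation}\label{class}
\mu(|f-\mu(f)|)\le \frac{2\mu(|\nabla f|)}{\h(\mu)},\qquad
\Var_\mu(f)\le\frac{4\mu(|\nabla f|^2)}{\h(\mu)^2},
\end{equation}
where $|\nabla f|$ is the local slope. We write $\|\nu-\nu'\|_\TV=\sup_B|\nu(B)-\nu'(B)|$. For a Markov semigroup $P_t$ with invariant measure $\mu$, let
$$\alpha(t)=\sup_B\int|P_t(x,B)-\mu(B)|\,\mu(\d x).$$
This is twice the strong mixing coefficient of the stationary process. We say that $P_t$ has a \emph{spectral gap} if $\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}\le C\e^{-\gamma t}$ for some $C,\gamma>0$.

Let $(H,\<\cdot,\cdot\>,|\cdot|)$ and $H_0$ be separable Hilbert spaces, $W$ a cylindrical Brownian motion on $H_0$, and $Q:H_0\to H$ a non-zero bounded operator, possibly degenerate. Consider
\begin{equation}\label{eq}
\d X_t=-A(X_t)\,\d t+Q\,\d W_t
\end{equation}
with $A$ monotone. We use only the following property of the equation.

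\medskip\noindent
{\bf (M)} The solutions $X_t(x)=X_t(x,W)$, $x\in H$, are measurable functionals of $(W_s)_{s\le t}$ and form a Markov family with semigroup $P_t$. For $x,y\in H$, $t\ge0$ and deterministic $\zeta\in L^2([0,t];H_0)$,
$$\Big|X_t(x,W)-X_t\Big(y,W+\int_0^\cdot\zeta_s\d s\Big)\Big|\le|x-y|+\int_0^t|Q\zeta_s|\,\d s\quad\text{a.s.}$$

\noindent
This holds for variational solutions \cite[Chapter 4]{PR} whenever $A$ is monotone, since the difference $Z$ of the two solutions satisfies $\d|Z_t|^2\le2|Z_t||Q\zeta_t|\,\d t$.

\begin{thm}\label{T1}
Assume {\bf (M)}, and let $\mu$ be an invariant probability measure.

$(1)$ If $\alpha(t)\to0$ as $t\to\infty$, then
$$\h(\mu)\ge\sup_{t>0}\frac{1-3\alpha(t)}{6\|Q\|\sqrt{2t}}>0 .$$

$(2)$ If $P_{t_0}$ is strong Feller for some $t_0>0$, then $\mu$ is the only invariant probability measure, $\alpha(t)\to0$, and there are $C,\lambda,\gamma>0$ such that
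$$\sup_{|f|\le\e^{\lambda|\cdot|}}|P_tf(x)-\mu(f)|\le C\e^{\lambda|x|-\gamma t},\qquad x\in H,\ t\ge0.$$

$(3)$ If, in addition to the assumption of $(2)$,
$$\sup_{|x-y|<\rho}\|P_t(x,\cdot)-P_t(y,\cdot)\|_\TV<1$$
for some $t,\rho>0$, then $P_t$ has a spectral gap.
\end{thm}

For elliptic diffusions, $\alpha(t)$ is controlled by the concentration of $\mu$. This gives Milman's theorem without symmetry.

\begin{thm}\label{T2}
Let $\mathbf b$ be a smooth vector field on a complete connected Riemannian manifold without boundary, such that $\mathrm{Ric}(v,v)\ge\<\nabla_v\mathbf b,v\>$ for all tangent vectors $v$. Suppose that the semigroup $P_t$ generated by $\Delta+\mathbf b$ has an invariant probability measure $\mu$. Then
$$D:=\sup\{\mu(|f-\mu(f)|):\ f\text{ bounded and $1$-Lipschitz}\}$$
is finite, and
$$\frac1{36D}\le\h(\mu)\le\frac2D,\qquad
1-\frac{2t}{D^2}\le\|P_t-\mu\|^2_{L^2(\mu)\to L^2(\mu)}\le\exp\Big[-\frac{2t}{(72D)^2}\Big].$$
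\end{thm}

We now return to fast diffusion. Let $r\in(0,1)$. Let $(V,\|\cdot\|)$ be a separable reflexive Banach space, densely embedded in $H$, with $|\cdot|\le\|\cdot\|$. We also write $\<\cdot,\cdot\>$ for the duality of $V^*$ and $V$. Let $A=\varphi':V\to V^*$, where $\varphi:V\to[0,\infty)$ is convex and G\^ateaux differentiable with $\varphi(0)=0$. Assume that for some $C,\delta>0$ and all $x\ne y$ in $V$,
\begin{equation}\label{A}
\|A(x)\|_{V^*}\le C(1+\|x\|^r),\qquad
2\<A(x)-A(y),x-y\>\ge\frac{\delta\|x-y\|^2}{(\|x\|+\|y\|)^{1-r}}.
\end{equation}
Let $Q$ be Hilbert--Schmidt, so that \eqref{eq} is well posed by \cite[Theorem 4.2.4]{PR}. Our non-degeneracy condition is that, for some $\xi,\sigma>0$,
\begin{equation}\label{Q}
|x|^{\sigma+2}\le\xi\|x\|^2|Q^*x|^\sigma,\qquad x\in V.
\end{equation}

\begin{thm}\label{T3}
Assume \eqref{A} and \eqref{Q}. Then $P_t$ is strong Feller for $t>0$ and has an invariant probability measure $\mu$, so that Theorem $\ref{T1}(1)$ and $(2)$ apply.

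$(1)$ There is $c>0$ such that
$$\mu^+(B)\ge c\,\mu(B)\Big(\log\frac1{\mu(B)}\Big)^{\frac r{r+1}},\qquad 0<\mu(B)\le\frac12 .$$
The last factor cannot be replaced by one of larger order as $\mu(B)\to0$.

$(2)$ If $\sigma\ge\frac{1-r}r$, then $P_t$ has a spectral gap. If $\sigma>\frac{1-r}r$, then $P_t$ is also compact on $L^2(\mu)$ for every $t>0$.
\end{thm}

\paragraph{Remark.} (1) By Theorem \ref{T1}, a strong Feller monotone equation with additive noise either has no invariant probability measure or converges to it exponentially fast. In the usual approach \cite{GM,W15} a Lyapunov function is derived from a dissipativity assumption. Here its existence is a conclusion. The extra assumption in (3) cannot be dropped, even in $\R^2$ (Example \ref{E3}).

(2) When $\mathbf b$ is a gradient, Theorem \ref{T2} is \cite[Theorem 1.5]{M} with explicit constants. In that case, arguments which start from \emph{exponential} concentration and avoid the concavity of the profile were given by Ledoux \cite{Le11} and by Gozlan, Roberto and Samson \cite{GRS}. For non-symmetric diffusions, functional inequalities are known under positive curvature or contractivity at large distances (see \cite{W14,MW}). The local semigroup inequalities used below go back to Bakry and Ledoux \cite{BL,Le04}. The new ingredient is Proposition \ref{key}. For instance, Theorem \ref{T2} shows that if $-\mathbf b$ is smooth and monotone on $\R^d$ and $\mu$ exists, then the $L^2$ convergence rate is at least a universal constant divided by the trace of the covariance of $\mu$. For log-concave measures this is the bound of \cite{KLS}.

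(3) The order in Theorem \ref{T3}(1) is that of the model measure with density proportional to $\e^{-|x|^{r+1}}$ (see \cite{BCR}). It takes the place of the log-Sobolev inequality, which fails by \eqref{lower} below. Condition (1.3) of \cite{LW}, where $\sigma\ge4/(r+1)$, implies \eqref{Q} with the same $\sigma$; see Section 3. Under that condition, compactness and the spectral gap therefore hold whenever $r>\sqrt5-2$. This includes the range $r>1/3$ treated there for the Laplacian. We do not know whether the threshold $(1-r)/r$ is optimal.

\medskip
The theorems are proved in Section 2. Section 3 gives conditions for \eqref{A} and \eqref{Q}, and examples in every space dimension.

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\subsection{An expansion principle for Markov kernels}

The idea is to apply the kernel repeatedly to an indicator function, cutting off a bottom layer after each step so that the support keeps measure at most $1/2$. The kernel never increases the total boundary of the level sets. Each cut uses up an amount of boundary proportional to the mass removed, and in the end all the mass is removed.

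\begin{prp}\label{key}
Let $P$ be a Markov kernel on a complete separable metric space, with an invariant probability measure $\mu$ such that $P^nf\to\mu(f)$ in $L^1(\mu)$ for bounded measurable $f$. Let $\vv>0$ and $a\in(0,1]$. Suppose that for all Borel sets $B$,

{\rm(i)} $P(y,B)\le P(x,B^\vv)$ whenever $\dist(x,y)<\vv$;

{\rm(ii)} $P(x,B^\vv)-P(x,B)\ge aP(x,B)(1-P(x,B))$ for all $x$.

\noindent Put $\alpha=\sup_B\mu(|P1_B-\mu(B)|)$. Then
\begin{equation}\label{exp}
\mu(B^\vv)-\mu(B)\ge\frac{a(1-3\alpha)}6\,\mu(B)\qquad\text{whenever }\mu(B)\le\frac12 .
\end{equation}
\end{prp}

\begin{proof}
For measurable $g$ with values in $[0,1]$, let
$$g^\vv(x)=\sup_{\dist(x,y)<\vv}g(y),\qquad\mathcal E(g)=\mu(g^\vv-g)\ge0.$$
Since $\{g^\vv>s\}=\{g>s\}^\vv$, integrating (i) and (ii) over the level sets gives
\begin{equation}\label{lev}
(Pg)^\vv\le P(g^\vv),\qquad
P(g^\vv-g)\ge a\int_0^1P1_{\{g>s\}}\,P1_{\{g\le s\}}\,\d s.
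\end{equation}
In the same way, $\mu(|Pg-\mu(g)|)\le\alpha$.

Suppose that $S=\{g>0\}$ has measure at most $1/2$. If $\mu(Pg>0)\le1/2$, put $c=0$. Otherwise choose $c>0$ with $\mu(c\wedge Pg)=c/2$. This is possible because $\mu(c\wedge Pg)/c$ decreases continuously from $\mu(Pg>0)$ to $0$. In both cases $Tg:=(Pg-c)_+$ satisfies
$$\mu(Tg>0)\le\tfrac12,\qquad\mu(g)-\mu(Tg)=\tfrac c2.$$
We claim that
\begin{equation}\label{step}
\mathcal E(g)-\mathcal E(Tg)\ge\frac{a(1-3\alpha)}6\big(\mu(g)-\mu(Tg)\big).
\end{equation}
For $c=0$ this follows from \eqref{lev} and invariance. For $c>0$, put
$$u=1\wedge\frac{Pg}c,\qquad w=1\wedge\frac{P(g^\vv)}c,\qquad \ell=\frac{\mu(w-u)}a.$$
Then $\mu(u)=1/2$. By \eqref{lev}, $u^\vv\le w$ and $(Tg)^\vv\le(P(g^\vv)-c)_+=P(g^\vv)-cw$. Since $Tg=Pg-cu$, invariance gives
$$\mathcal E(g)-\mathcal E(Tg)\ge ac\ell.$$

We bound $\ell$ in two ways. By \eqref{lev}, $P(g^\vv)\ge(1+b)Pg$ with $b=a(1-P1_S)\in[0,1]$. Hence $w-u\ge(bu)\wedge(1-u)\ge bu(1-u)$. Now $1-P1_S\ge\frac12-(P1_S-\mu(S))_+$, and the last term has integral at most $\alpha/2$. As $u(1-u)\le1/4$, we get
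\begin{equation}\label{l1}
\ell\ge\tfrac12\mu(u(1-u))-\tfrac\alpha8 .
\end{equation}
On the other hand, every probability measure $\nu$ satisfies
$$\int_0^1\nu(u>s)\nu(u\le s)\,\d s=\frac12\iint|u(y)-u(z)|\,\nu(\d y)\nu(\d z)\ge\Var_\nu(u).$$
So \eqref{lev}, applied to $u$, gives $\ell\ge\mu(P(u^\vv-u))/a\ge\mu(u^2)-\mu((Pu)^2)$. Since $|Pu-\frac12|\le\frac12$, we have $\mu((Pu)^2)\le\frac14+\frac\alpha2$. Therefore
\begin{equation}\label{l2}
\ell\ge\tfrac14-\mu(u(1-u))-\tfrac\alpha2 .
\end{equation}
Adding twice \eqref{l1} to \eqref{l2} yields $\ell\ge(1-3\alpha)/12$, which proves \eqref{step}.

Now let $g_0=1_B$ and $g_{j+1}=Tg_j$, with cutting levels $c_j$. Then $\sum_jc_j\le2\mu(B)$, and by induction $g_{j+n}\ge P^ng_j-\sum_{i=j}^{j+n-1}c_i$. Thus $P^ng_j\le\sum_{i\ge j}c_i$ on the set $\{g_{j+n}=0\}$, which has measure at least $1/2$. Letting $n\to\infty$ gives $\mu(g_j)\le\sum_{i\ge j}c_i$, so $\mu(g_j)\to0$. Summing \eqref{step} over $j$ proves \eqref{exp}.
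\end{proof}

Condition (ii) will be checked as follows. Let $F:(0,\infty)\to[0,1]$ be non-decreasing, with $F(0+)\ge p$ and $\kappa F'\ge F(1-F)$ a.e. Then $\log\frac F{1-F}$ grows at rate at least $1/\kappa$ while $0<F<1$, and hence
\begin{equation}\label{logi}
F(\vv)\ge\frac{p\e^{\vv/\kappa}}{1-p+p\e^{\vv/\kappa}}\ge p+(1-\e^{-\vv/\kappa})p(1-p).
\end{equation}
If the proposition applies for every $\vv>0$ with $a=1-\e^{-\vv/\kappa}$, then
\begin{equation}\label{ch}
\h(\mu)\ge\frac{1-3\alpha}{6\kappa}.
\end{equation}
Indeed, for $\mu(B)\le1/2$ let $\vv\downarrow0$ in \eqref{exp}. For $\mu(B)>1/2$, first apply \eqref{exp} to the complement of $B^\vv$, whose $\vv$-neighbourhood is disjoint from $B$.

\subsection{Proof of Theorem \ref{T1}}

Let $\Phi$ be the standard normal distribution function and $I=\Phi'\circ\Phi^{-1}$. The next lemma is the usual transfer of Gaussian inequalities to functionals that are Lipschitz along Cameron--Martin directions.

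\begin{lem}\label{gauss}
Assume {\bf (M)}. Let $\nu=P_t(x,\cdot)$ and $k_t=\|Q\|\sqrt t$. For Borel sets $B$, non-negative $1$-Lipschitz functions $f$ and $\vv,\lambda>0$,
$$\nu(B^\vv)\ge\Phi\big(\Phi^{-1}(\nu(B))+\vv/k_t\big),\qquad
\nu(\e^{\lambda f})\le\e^{\lambda\nu(f)+\lambda^2k_t^2/2}.$$
\end{lem}

\begin{proof}
Let $(\zeta^n)$ be an orthonormal basis of $L^2([0,t];H_0)$. The variables $\omega_n=\int_0^t\<\zeta^n_s,\d W_s\>$ are independent standard normal, and generate the noise on $[0,t]$ up to null sets. Let $f$ be bounded and $1$-Lipschitz, and put $G=f(X_t(x))$ and $G_n=\E(G\mid\omega_1,\dots,\omega_n)$. Cameron--Martin shifts preserve null sets, so {\bf (M)} gives $|G_n(\cdot+z)-G_n|\le k_t|z|$ a.e.\ for each $z\in\R^n$. By mollification, $G_n$ has a $k_t$-Lipschitz version. Moreover $G_n\to G$ a.s.

The second assertion follows from Gaussian concentration for $G_n$ and truncation of $f$. For the first, take $f=\vv\wedge\dist(\cdot,B)$ and $0<\eta<\vv/2$. The Gaussian isoperimetric inequality gives
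$$\P(G_n\le\vv-\eta)\ge\Phi\big(\Phi^{-1}(\P(G_n\le\eta))+(\vv-2\eta)/k_t\big).$$
Here $\limsup_n\P(G_n\le\vv-\eta)\le\nu(B^\vv)$ and $\liminf_n\P(G_n\le\eta)\ge\nu(B)$. Let $n\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\paragraph{Proof of (1).} By {\bf (M)} with $\zeta=0$, the kernel $P_t$ satisfies (i) for every $\vv$. By concavity, $I(p)\ge\sqrt{2/\pi}\,(p\wedge(1-p))\ge p(1-p)/\sqrt2$. So \eqref{logi} applies to $F(\vv)=\Phi(\Phi^{-1}(p)+\vv/k_t)$ with $\kappa=\|Q\|\sqrt{2t}$, and Lemma \ref{gauss} gives (ii). Now use \eqref{ch}.

\paragraph{Proof of (2).} Let $P=P_{2t_0}$, and let $X_n(x)$ denote the corresponding chain, driven by the same noise for all $x$. A product of two strong Feller kernels is continuous in total variation \cite[Chapter IX]{DM}, so $x\mapsto P(x,\cdot)$ has this property. By the ergodic decomposition, $P$ has an ergodic invariant probability measure. Fix $o$ in its support and put $B(s)=\{x:|x-o|\le s\}$. Choose $\rho>0$ such that
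\begin{equation}\label{loc}
\|P(z,\cdot)-P(o,\cdot)\|_\TV\le\tfrac14,\qquad z\in B(2\rho).
\end{equation}

\emph{Step 1: convergence from every point.} Call $x$ recurrent if $X_n(x)$ a.s.\ visits $B(\rho/2)$ infinitely often. Recurrent points exist by Birkhoff's theorem. Let $x$ be recurrent, $|y-x|\le\rho$, and let $\Gamma$ be a tail event in path space. By the Markov property, the conditional probability of $\Gamma$ at time $n$ is $f_n(X_n)$, where $0\le f_n\le1$, $f_n=Pf_{n+1}$, and $f_n$ does not depend on the starting point. Hence $f_n(X_n(x))\to1_\Gamma(X(x))$ a.s., and likewise for $y$.

By {\bf (M)}, infinitely often both chains are in $B(2\rho)$. At these times $|f_n(X_n(x))-f_n(X_n(y))|\le1/2$ by \eqref{loc}. So the two indicators agree a.s. Thus the laws of $X(x)$ and $X(y)$ agree on the tail $\sigma$-field, and in particular $y$ is recurrent. Moving along segments, we see that all points are recurrent and all the laws agree on the tail $\sigma$-field. By reverse martingale convergence, $\|P^n(x,\cdot)-P^n(y,\cdot)\|_\TV\to0$ for all $x,y$. Integrating in $y$,
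$$d_n(x):=\|P^n(x,\cdot)-\mu\|_\TV\downarrow0,\qquad x\in H.$$
Therefore $\mu$ is unique and $\alpha(t)\to0$.

\emph{Step 2: uniformity on bounded sets.} Call a Borel set $S$ uniform if $\sup_Sd_n\to0$. Compact sets are uniform by Dini's theorem. If $\tau_S$ is the hitting time of $S$, then $d_{m+n}(x)\le\P_x(\tau_S>m)+\sup_Sd_n$. So a set $S'$ is uniform as soon as the hitting times of a uniform set, started from the points of $S'$, form a tight family.

Choose a compact set $K$ with $P(o,K)\ge3/4$. By \eqref{loc}, $P(\cdot,K)\ge1/2$ on $B(2\rho)$. If $z\in B(\rho)$, then $X_n(z)\in B(2\rho)$ whenever $X_n(o)\in B(\rho)$. Hence
$$\P_z(\tau_K>m+1)\le2^{-N}+\P\big(\#\{n\le m:X_n(o)\in B(\rho)\}<N\big).$$
So $B(\rho)$ is uniform. The hitting times of $B(\rho/2)$ from $B(\rho)$ are then tight, because $\P_z(\tau_{B(\rho/2)}>m+n)\le d_m(z)+\P_\mu(\tau_{B(\rho/2)}>n)$.

Suppose that $B(R)$ is uniform, where $R\ge\rho$. For $x\in B(R+\rho/2)$ choose $z\in B(\rho)$ with $|x-z|\le R-\rho/2$. When $X_n(z)\in B(\rho/2)$, we have $X_n(x)\in B(R)$ by {\bf (M)}. Thus $B(R+\rho/2)$ is uniform. By induction, every ball is uniform.

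\emph{Step 3: a Lyapunov function.} By part (1), $R:=\mu(|\cdot|)+2$ is finite. Let $m_R=\mu(|\cdot|\le R)>0$. Comparing $X_t(z)$ with $X_t(y)$ and integrating over $|y|\le R$, we get
$$\P(|X_t(z)|>s)\le m_R^{-1}\mu(|\cdot|>s-2R),\qquad|z|\le R,\ t\ge0 .$$
Together with Step 2 and dominated convergence, this gives $T>0$ with $\E|X_T(z)|\le R-1$ for all $|z|\le R$. Put $\lambda=1/(\|Q\|^2T)$ and $\mathcal V=\e^{\lambda|\cdot|}$. By Lemma \ref{gauss}, $P_T\mathcal V(z)\le\e^{\lambda(R-1/2)}$ for $|z|\le R$. For $|x|>R$, compare with $z=Rx/|x|$ to get $P_T\mathcal V(x)\le\e^{-\lambda/2}\mathcal V(x)$. Consequently, for some $b<\infty$,
$$P_{nT}\mathcal V\le\e^{-n\lambda/2}\mathcal V+b,\qquad\mu(\mathcal V)\le b .$$

If $|f|\le\mathcal V$, write $P_{nT}f=f_1+f_2$ with $|f_1|\le\e^{-n\lambda/2}\mathcal V$ and $|f_2|\le b$. Then
$$\frac{|P_{2nT}f(x)-\mu(f)|}{\mathcal V(x)}\le(1+2b)\e^{-n\lambda/2}+\frac{2b\|P_{nT}(x,\cdot)-\mu\|_\TV}{\mathcal V(x)}.$$
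By Step 2, the right side is at most $1/2$ for all $x$ once $n$ is large. Iteration gives the assertion at multiples of $2nT$. It extends to all times, since comparison with the points $|y|\le R$ gives $P_s\mathcal V\le m_R^{-1}\e^{\lambda R}b\,\mathcal V$ for every $s\ge0$.

\medskip
For (3), and again for Theorem \ref{T3}, we need a criterion in $L^2(\mu)$. Fix $t>0$. Call $(\eta,\Lambda)\in(0,1)\times(1,\infty)$ \emph{admissible} if, for every small enough $v>0$, there are $\rho>0$ and a Borel set $G$ with $\mu(G^c)\le v^2$ such that

\smallskip
(a) $\|P_t(x,\cdot)-P_t(y,\cdot)\|_\TV\le\eta$ whenever $x\in G$ and $|x-y|<\rho$;

(b) $\mu(S^\rho)\ge\Lambda\mu(S)$ whenever $\mu(S)\le v/\eta$.

\begin{lem}\label{spec}
Suppose that $\alpha(s)\to0$. If some pair is admissible, the semigroup has a spectral gap. If all pairs are admissible and $P_t$ is strong Feller, then $P_t$ is compact on $L^2(\mu)$.
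\end{lem}

\begin{proof}
Let $\mu(B)=v$ be small and $f=P_t1_B$. For $s\in(\eta,1)$, (a) gives $(\{f>s\}\cap G)^\rho\subset\{f>s-\eta\}$, and $\mu(f>s)\le v/\eta$. By (b), $\mu(f>s-\eta)\ge\Lambda(\mu(f>s)-v^2)$. Integrating in $s$,
$$\mu(f\wedge(1-\eta))\ge\Lambda\big(\mu((f-\eta)_+)-v^2\big).$$
Since $f\wedge(1-\eta)\le(2-\eta)f-f^2$ and $(f-\eta)_+\ge f^2-\eta f$, we obtain, for all small $v_0>0$,
$$\mu((P_t1_B)^2)\le m\mu(B)\ \text{ if }\mu(B)\le v_0,\qquad m:=\eta+\frac{2(1-\eta)}{1+\Lambda}+v_0<1 .$$

We pass to functions by the Cheeger argument of Lawler and Sokal \cite{LS}. The measure $\pi=\int P_t(x,\cdot)^{\otimes2}\mu(\d x)$ is symmetric with marginals $\mu$, and $\pi(B\times B^c)\ge(1-m)\mu(B)$ when $\mu(B)\le v_0$. For $f\ge0$ in $L^2(\mu)$ with $\mu(f>0)\le v_0$, integration over level sets and the Schwarz inequality give
$$2(1-m)\|f\|_2^2\le\int|f^2(y)-f^2(z)|\,\d\pi\le2\big(\|f\|_2^4-\|P_tf\|_2^4\big)^{1/2}.$$
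So $\|P_tf\|_2\le\vartheta\|f\|_2$ with $\vartheta=(2m-m^2)^{1/4}<1$.

Now let $\|f\|_2\le1$ and $N=v_0^{-1/2}$. Write $f=f_1+f_2$ with $f_1=f1_{\{|f|\le N\}}$. Then $\mu(f_2\ne0)\le v_0$, so $\|P_tf_2\|_2\le\vartheta$. For $s\ge t$ it follows that
$$\|P_sf-\mu(f)\|_2\le2N\sqrt{\alpha(s)}+\vartheta.$$
This bound is less than $1$ for large $s$, which proves the spectral gap.

If $P_t$ is strong Feller, then $P_t(x,\cdot)\ll\mu$ on the support of $\mu$. So $P_t$ maps bounded weak-$*$ convergent sequences in $L^\infty(\mu)$ to a.e.\ convergent ones, and $\{P_tf_1:|f_1|\le N\}$ is relatively compact in $L^2(\mu)$. If all pairs are admissible, $\vartheta$ can be made arbitrarily small. Hence $P_t$ is compact.
\end{proof}

\paragraph{Proof of (3).} By assumption, (a) holds with $G=H$, a fixed $\rho$ and some $\eta<1$. Apply \eqref{exp} with $\vv=\rho$ to $P_s$, where $\alpha(s)<1/3$. This gives (b) for some $\Lambda>1$, and Lemma \ref{spec} applies. \qed

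\subsection{Proof of Theorem \ref{T2}}

We use the following standard consequences of the curvature condition, none of which requires symmetry \cite[\S\S2.1--2.3]{W14}. The diffusion does not explode. The measures $P_t(x,\cdot)$ and $P_t(y,\cdot)$ have a coupling under which the distance is at most $\dist(x,y)$; this gives (i) for every $\vv$. Finally, for $f\in C_c^\infty$,
\begin{equation}\label{be}
|\nabla P_tf|\le P_t|\nabla f|,\qquad P_tf^2-(P_tf)^2=2\int_0^tP_s|\nabla P_{t-s}f|^2\,\d s,
\end{equation}
where the identity is It\^o's formula for the martingale $P_{t-s}f(X_s)$.

If $0\le f\le1$, then \eqref{be} gives $2t|\nabla P_tf|^2\le1/4$. Thus
$$\|P_t(x,\cdot)-P_t(y,\cdot)\|_\TV\le\dist(x,y)/\sqrt{8t}.$$
It follows that $\alpha(t)\to0$ and $\alpha(t)\le D/\sqrt{8t}$. Inserting the bound $|\nabla P_{t-s}f|^2\le(8(t-s))^{-1/2}P_{t-s}|\nabla f|$ in \eqref{be} gives
$$P_tf^2-(P_tf)^2\le\sqrt{2t}\,P_t|\nabla f|,\qquad0\le f\le1 .$$
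This extends to Lipschitz $f$ by approximation, since the manifold is complete and $P_t(x,\cdot)$ is absolutely continuous. Take $f=1\wedge\eta^{-1}(s+\eta-\dist(\cdot,B))_+$ and let $\eta\downarrow0$. We find that $F(s)=P_t(x,B^s)$ satisfies $F(1-F)\le\sqrt{2t}\,F'$ wherever it is differentiable. By \eqref{logi} and \eqref{ch},
$$\h(\mu)\ge\frac{1-3\alpha(t)}{6\sqrt{2t}},\qquad t>0 .$$
So $\h(\mu)>0$, and $D\le2/\h(\mu)<\infty$ by \eqref{class}. Choosing $\sqrt{8t}=6D$ gives $\h(\mu)\ge1/(36D)$.

Integrating the identity in \eqref{be} and using \eqref{class},
$$\frac{\d}{\d t}\Var_\mu(P_tf)=-2\mu(|\nabla P_tf|^2)\le-\frac{\h(\mu)^2}2\Var_\mu(P_tf).$$
This proves the upper bound on the operator norm. For bounded $1$-Lipschitz $f$, \eqref{be} and approximation give $\Var_\mu(f)-\Var_\mu(P_tf)\le2t$. The supremum of $\Var_\mu(f)$ over these functions is at least $D^2$, which proves the lower bound. \qed

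\subsection{Proof of Theorem \ref{T3}}

Put $q=\|Q\|_{HS}^2$. Constants $c,C>0$ may change from line to line. Since $0$ minimizes $\varphi$, we have $A(0)=0$, and \eqref{A} gives
\begin{equation}\label{coer}
2\<A(x),x\>\ge\delta\|x\|^{r+1},\qquad\varphi(x)\ge\tfrac\delta4\|x\|^{r+1}.
\end{equation}
By It\^o's formula \cite[Theorem 4.2.5]{PR}, the solution started at $x$ satisfies
\begin{equation}\label{ito}
|X_t|^2+\delta\int_0^t\|X_s\|^{r+1}\d s\le|x|^2+qt+2\int_0^t\<X_s,Q\,\d W_s\>.
\end{equation}
The embedding $V\subset H$ is compact. Indeed, if $x_n\to0$ weakly in $V$, then $Q^*x_n\to0$, and so $|x_n|\to0$ by \eqref{Q}. Hence, by \eqref{ito}, the measures $t^{-1}\int_0^tP_s(0,\cdot)\,\d s$ are tight. The semigroup is Feller by {\bf (M)}, so any limit point $\mu$ as $t\to\infty$ is invariant.

Over short times the term $|x|^2$ in \eqref{ito} is too large for our purpose. We replace it by the Moreau envelope
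$$U(x)=\inf_{y\in V}\big\{\varphi(y)+\tfrac12|x-y|^2\big\},$$
which is a continuous convex function on $H$.

\begin{lem}\label{mor}
We have $\mu(\e^{U/q})<\infty$, and for all $x\in H$,
$$|x|^{r+1}+\E\int_0^1\|X_s(x)\|^{r+1}\d s\le C(1+U(x)).$$
\end{lem}

\begin{proof}
The infimum is attained at a unique $Jx\in V$, and $A(Jx)=x-Jx=:p(x)$. By monotonicity, $J$ is $1$-Lipschitz on $H$. We have $|p|^2\le2U$ and, by \eqref{coer}, $|Jx|^{r+1}\le CU(x)$. This gives the bound on $|x|^{r+1}$. By convexity $\varphi(Jx)\le\<p(x),Jx\>$, so $U\le C|p|U^{1/(r+1)}+|p|^2/2$. Thus $U$ is bounded on $\{|p|^2\le2q\}$.

For $s<t$ and $y=JX_s$, It\^o's formula gives
\begin{equation}\label{evi}\begin{split}
\varphi(y)+\tfrac12|X_t-y|^2=U(X_s)&+\int_s^t\big\{\tfrac q2-\<A(X_u),X_u-y\>\big\}\d u\\
&+\int_s^t\<X_u-y,Q\,\d W_u\>.
\end{split}\end{equation}
Take $s=0$, $t=1$ and use $\<A(X_u),X_u-y\>\ge\varphi(X_u)-\varphi(y)$. We get $\E\int_0^1\varphi(X_u)\,\d u\le U(x)+q/2$, which proves the stated inequality.

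Next, the left side of \eqref{evi} is at least $U(X_t)$, and monotonicity gives $\<A(X_u),X_u-y\>\ge\<p(X_s),X_u-y\>$. Sum the resulting inequalities over a partition and let the mesh tend to zero. Since $X$ and $JX$ are continuous in $H$, we conclude that
$$U(X_t)-\int_0^t\big\{\tfrac q2-|p(X_u)|^2\big\}\d u-\int_0^t\<p(X_u),Q\,\d W_u\>$$
is non-increasing. So $U(X_t)$ is a continuous semimartingale and, up to the differential of a local martingale,
$$\d\e^{U(X_t)/q}\le\frac{q-|p(X_t)|^2}{2q}\,\e^{U(X_t)/q}\,\d t\le\big(C-\tfrac12\e^{U(X_t)/q}\big)\d t .$$
By localization, $\int_0^tP_s\e^{U/q}(0)\,\d s\le2+2Ct$. Hence $\mu(\e^{U/q})\le2C$.
\end{proof}

We next prove a Harnack-type inequality with explicit dependence on time. It uses coupling by change of measure, as in \cite{W07,LW}. The control is strengthened over dyadic time intervals, in the spirit of Lebeau and Robbiano \cite{LR}.

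\begin{lem}\label{coup}
There is $C_0>0$ with the following property. Let $t,K>0$ and $|x-y|^2\le tK^{r+1}$. Put
$$\Theta=\frac{C_0}t\Big(\frac{K^{1-r}}t\Big)^{2/\sigma}|x-y|^2,\qquad
\Omega_0=\Big\{\int_0^t\|X_s(x)\|^{r+1}\d s\le tK^{r+1}\Big\}.$$
Then, for every Borel set $B$,
\begin{align}
P_t(x,B)&\le\P(\Omega_0^c)+\big(\e^\Theta P_t(y,B)\big)^{1/2},\label{har}\\
|P_t(x,B)-P_t(y,B)|&\le\P(\Omega_0^c)+(\e^\Theta-1)^{1/2}.\label{tv}
\end{align}
\end{lem}

\begin{proof}
Assume $x\ne y$. For $n\ge1$ put $I_n=[t(1-2^{1-n}),t(1-2^{-n}))$ and
$$N_n=8^n\Big(\frac{K^{1-r}}t\Big)^{1/2},\qquad\beta_n=\frac{\delta8^n}{4t}(\xi N_n^2)^{2/\sigma}.$$
Then $N_n|x-y|\le8^nK$. Let $X=X(x)$, and let $\Pi$ be the projection of $H$ onto the closed ball of radius $|x-y|$ about $0$. Starting from $Y_0=y$, solve successively on each $I_n$
$$\d Y_s=\{-A(Y_s)+Q\zeta_s\}\d s+Q\,\d W_s,\qquad\zeta_s=\beta_nQ^*\Pi(X_s-Y_s).$$
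The added drift is bounded and Lipschitz, so \cite[Theorem 4.2.4]{PR} applies. For $Z=X-Y$ the norm $|Z_s|$ is non-increasing. Hence $\Pi Z=Z$, and a.e.\ on $I_n$,
\begin{equation}\label{dz}
-\frac{\d}{\d s}|Z_s|^2\ge\frac{\delta\|Z_s\|^2}{(2\|X_s\|+\|Z_s\|)^{1-r}}+2\beta_n|Q^*Z_s|^2 .
\end{equation}

On $\Omega_0$, Chebyshev's inequality gives $2\|X_s\|\le2^{n+2}K\le8^nK$ on at least half of $I_n$. Consider such a time $s$. If $\|Z_s\|\ge N_n|Z_s|$, then the first term on the right of \eqref{dz}, which increases with $\|Z_s\|$, is at least
$$\frac{\delta N_n^2|Z_s|^2}{(2\cdot8^nK)^{1-r}}\ge\frac{\delta8^n}{2t}|Z_s|^2 .$$
If $\|Z_s\|<N_n|Z_s|$, then \eqref{Q} gives the same lower bound $\frac{\delta8^n}{2t}|Z_s|^2$ for the second term. So over $I_n$ the quantity $|Z|^2$ is multiplied by at most $\exp[-\delta4^{n-1}]$. Also, by \eqref{dz}, $\int_{I_n}|\zeta_s|^2\d s$ is at most $\beta_n/2$ times the value of $|Z|^2$ at the start of $I_n$. Therefore, on $\Omega_0$, $Z_s\to0$ as $s\uparrow t$ and
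$$\int_0^t|\zeta_s|^2\d s\le\frac{|x-y|^2}2\Big(\beta_1+\sum_{n\ge2}\beta_n\e^{-\delta4^{n-2}}\Big)=\frac\Theta2.$$
The last equality defines $C_0$, which depends only on $\delta,\xi,\sigma$.

Let $\tau=t\wedge\inf\{s<t:\int_0^s|\zeta_u|^2\d u\ge\Theta\}$ and
$$\mathcal R=\exp\Big[-\int_0^\tau\<\zeta_s,\d W_s\>-\frac12\int_0^\tau|\zeta_s|^2\d s\Big].$$
Then $\E\mathcal R=1$, and both $\E\mathcal R^2$ and $\E\mathcal R^{-1}$ are at most $\e^\Theta$. Under $\mathcal R\P$, the process $W_s+\int_0^{s\wedge\tau}\zeta_u\d u$ is a cylindrical Brownian motion. Let $\tilde Y$ be the solution of \eqref{eq} driven by it and started at $y$. By monotonicity, $\tilde Y=Y$ on $[0,\tau)$. On $\Omega_0$ we have $\tau=t$, so $\tilde Y_t=X_t$. Thus $|P_t(x,B)-\P(\tilde Y_t\in B)|\le\P(\Omega_0^c)$, while $P_t(y,B)=\E[\mathcal R1_B(\tilde Y_t)]$. Both assertions follow from the Schwarz inequality.
\end{proof}

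We apply this lemma on two time scales. First let $t\le1$ and $\eta\in(0,1)$. By Lemma \ref{mor}, $\P(\Omega_0^c)\le\eta/2$ if $tK^{r+1}=C(1+U(x))/\eta$ with $C\ge1$ large. So \eqref{tv} gives $c_{t,\eta}\in(0,1)$ such that
\begin{equation}\label{short}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_\TV\le\eta\quad\text{if}\quad|x-y|\le c_{t,\eta}(1+U(x))^{-\theta},
\end{equation}
where $\theta=\frac{1-r}{\sigma(1+r)}$. Hence $P_t$ is strong Feller for all $t>0$, and Theorem \ref{T1} gives $\alpha(t)\to0$ and $\h(\mu)>0$.

For small $v>0$, put
$$k=\log(1/v),\qquad G=\{U\le3qk\}.$$
By Lemma \ref{mor}, $\mu(G^c)\le v^2$, and $G\subset\{|\cdot|\le R\}$ with $R=C_1k^{1/(r+1)}$ for a constant $C_1$.

\paragraph{Proof of (1).} Since $\h(\mu)>0$, we may assume that $v=\mu(B)$ is small. As in \cite{Le11}, we run the semigroup until $1_B$ has spread out. Take $K=R$ and $t=MR^{1-r}$, where the constant $M\ge4\vee(4/\delta)$ is chosen below. Then $tK^{r+1}=MR^2$.

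Let $x\in G$. Stop the martingale term in \eqref{ito} when it reaches $\delta MR^2/2$. For small $v$ we have $R^2+qt\le\delta MR^2/2$. So $|X_s|^2\le\delta MR^2$ for $s\le t$ before the stopping time, and the quadratic variation of the stopped martingale on $[0,t]$ is at most $4q\delta MR^2t$. If no stopping occurs by time $t$, then $\Omega_0$ holds. The exponential martingale inequality gives
$$\P(\Omega_0^c)\le\exp[-\delta R^{r+1}/(32q)].$$

Choose $y\in G$ with $P_t(y,B)\le2v$. Then $|x-y|^2\le4R^2\le tK^{r+1}$, and
$$\Theta\le4C_0M^{-1-2/\sigma}R^{r+1}\le k/2$$
if $M$ is large, independently of $v$. By \eqref{har}, $P_t(x,B)\le\e^{-ck}$ for all $x\in G$. Recall that $I(p)\ge cp\sqrt{\log(1/p)}$ for $p\le1/2$. Invariance, Lemma \ref{gauss} and Fatou's lemma now yield
$$\mu^+(B)\ge\frac{\mu(I(P_t1_B))}{\|Q\|\sqrt t}\ge c\sqrt{\frac kt}\,(v-v^2)\ge cvk^{\frac r{r+1}}.$$

For optimality we show that, for large $R$,
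\begin{equation}\label{lower}
\mu(|\cdot|>R)\ge\e^{-CR^{r+1}}.
\end{equation}
Choose $z\in V$ with $|Q^*z|=1$. Put $t=R^{1-r}$ and $\zeta=R^rQ^*z$. Let $Y$ solve \eqref{eq} with the added drift $Q\zeta$ and with initial law $\mu$. Comparison with the stationary solution gives $\E|Y_s|^2\le CR^2$ for $s\le t$. Let
$$m=\sup_{s\le t}\E|Y_s|,\qquad b=\frac1t\int_0^t\E\|Y_s\|^{r+1}\d s.$$
It\^o's formula gives $b\le C(1+R^rm)$. Testing the equation against $z$ and using \eqref{A} gives $R=tR^r\le Cm+Ct(1+b^{r/(r+1)})$. Therefore
$$1\le C\big\{m/R+R^{-r}+(m/R)^{r/(r+1)}\big\},$$
so $m\ge cR$ for large $R$. By the Paley--Zygmund inequality, $\P(|Y_s|>cR)\ge c$ for some $s\le t$. The Cameron--Martin formula and the Schwarz inequality give $\P(|Y_s|>cR)^2\le\e^{t|\zeta|^2}\mu(|\cdot|>cR)$. Since $t|\zeta|^2=R^{r+1}$, this proves \eqref{lower}.

Let $g(R)=-\log\mu(|\cdot|>R)$. An isoperimetric inequality of larger order, applied to the sets $\{|\cdot|>R\}$, would force $(g^{1/(r+1)})'\to\infty$ along the points of differentiability. This contradicts \eqref{lower}.

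\paragraph{Proof of (2).} Fix $t\le1$ and $\eta\in(0,1)$. By \eqref{short}, condition (a) holds for the set $G$ above and $\rho=ck^{-\theta}$, where $c$ depends on $t,\eta$ but not on $v$. Let $0<\mu(S)\le v/\eta$ and $F(s)=\mu(S^s)$. Since $F'(s)\ge\mu^+(S^s)$ a.e., part (1) gives $(\log F)'\ge ck^{r/(r+1)}$ as long as $F\le\sqrt v$. Hence
$$\mu(S^\rho)\ge\min\Big\{\sqrt v,\ \mu(S)\exp\big[ck^{\frac r{r+1}-\theta}\big]\Big\}.$$
If $\sigma\ge(1-r)/r$, then $\theta\le r/(r+1)$, and (b) holds for some $\Lambda>1$. If the inequality is strict, (b) holds for every $\Lambda$ once $v$ is small. Lemma \ref{spec} gives both assertions, and compactness for $t>1$ follows from the semigroup property. \qed

\section{Sufficient conditions and examples}

We take the time-homogeneous setting of \cite{LW}, without the linear drift term. Let $\m$ be a probability measure and $L$ a self-adjoint operator on $H_0=L^2(\m)$. Assume that $-L$ has discrete spectrum $0<\lambda_1\le\lambda_2\le\cdots$, with orthonormal eigenbasis $(e_i)$. Write $x_i=\m(xe_i)$, and let $H$ be the completion of $L^2(\m)$ for $|x|^2=\sum_ix_i^2/\lambda_i$. Consider
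\begin{equation}\label{fd}
\d X_t=L\Psi(X_t)\,\d t+Q\,\d W_t,
\end{equation}
where $\Psi$ is continuous, $\Psi(0)=0$, $|\Psi(a)|\le C(1+|a|^r)$ and
$$(\Psi(a)-\Psi(b))(a-b)\ge c|a-b|^2(|a|\vee|b|)^{r-1},\qquad a\ne b.$$
The main case is $\Psi(a)=|a|^{r-1}a$.

Suppose that $V=L^{r+1}(\m)$ is continuously embedded in $H$, and let $\|\cdot\|$ be a large multiple of $\|\cdot\|_{r+1}$. Then $A=-L\Psi$ is the derivative of $\varphi(x)=\m(\int_0^x\Psi(a)\,\d a)$. Condition \eqref{A} follows from H\"older's inequality in the form
\begin{equation}\label{hol}
\|x-y\|_{r+1}^2\le\m\big(|x-y|^2w^{r-1}\big)\,\|w\|_{r+1}^{1-r},\qquad w=|x|\vee|y|.
\end{equation}
Condition (1.3) of \cite{LW} states that $\|Q^{-1}x\|_2^\sigma\le C\|x\|_{r+1}^2|x|^{\sigma-2}$ on $V$. It implies \eqref{Q}, because $|x|^2\le\|Q^{-1}x\|_2\,|Q^*x|$. Smoother noise is covered by the following criterion.

\begin{cor}\label{C}
Suppose that $V\subset H$ and that $\sum_i\lambda_i^{-s}x_i^2\le C\|x\|_{r+1}^2$ for some $s\in(0,1)$. Let $Qe_i=q_ie_i$, where $\sum_iq_i^2/\lambda_i<\infty$ and $|q_i|\ge c\lambda_i^{-\beta}$ for some $\beta>-1/2$. Then Theorem $\ref{T3}$ applies to \eqref{fd} with $\sigma=2(1-s)/(1+2\beta)$.
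\end{cor}

\begin{proof}
We have $|Q^*x|^2=\sum_iq_i^2\lambda_i^{-2}x_i^2\ge c\sum_i\lambda_i^{-2-2\beta}x_i^2$. Since $2s+\sigma(2+2\beta)=\sigma+2$, H\"older's inequality gives
$$|x|^2\le\Big(\sum_i\lambda_i^{-s}x_i^2\Big)^{\frac2{\sigma+2}}\Big(\sum_i\lambda_i^{-2-2\beta}x_i^2\Big)^{\frac\sigma{\sigma+2}},$$
and \eqref{Q} follows.
\end{proof}

\begin{exa}\label{E1}
Let $L=\Delta$ be the Dirichlet Laplacian on a bounded smooth domain in $\R^d$. Let $r\in(0,1)$ with $r>\frac{d-2}{d+2}$, so that $s_0:=\frac{d(1-r)}{2(1+r)}<1$. By the Sobolev embedding, the first assumption of Corollary \ref{C} holds for every $s\in(s_0,1)$. Let $Q=(-\Delta)^{-\beta}$ with $1+2\beta>d/2$, which by Weyl's law is exactly the Hilbert--Schmidt condition. For every such $\beta$, the invariant measure of \eqref{fd} satisfies the optimal isoperimetric inequality of Theorem \ref{T3}(1). The semigroup is compact on $L^2(\mu)$ and has a spectral gap if
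$$\frac d2<1+2\beta<\frac{2r}{1-r}-\frac{dr}{1+r}.$$
In every dimension this range is non-empty for $r$ close enough to $1$. For $d=1$ it contains space-time white noise ($\beta=0$) when $r>(\sqrt{17}-1)/8$.
\end{exa}

\begin{exa}
Keep the domain, $r$ and $s_0$ of Example \ref{E1}. For $p=r+1$ and $\beta>d/4$, consider the singular $p$-Laplace equation
$$\d X_t=\operatorname{div}(|\nabla X_t|^{p-2}\nabla X_t)\,\d t+(-\Delta)^{-\beta}\d W_t .$$
Here $H=H_0=L^2$, $V=W_0^{1,p}$ and $\varphi(x)=\frac1p\int|\nabla x|^p$. For vectors $a\ne b$,
$$(|a|^{p-2}a-|b|^{p-2}b)\cdot(a-b)\ge r|a-b|^2(|a|\vee|b|)^{r-1}.$$
So \eqref{A} follows from \eqref{hol}, applied to gradients. For $0<s<1-s_0$, the Sobolev embedding gives $|(-\Delta)^{s/2}x|\le C\|x\|$. Interpolating as in Corollary \ref{C}, we get \eqref{Q} with $\sigma=s/\beta$. Thus Theorem \ref{T3}(1) holds for all $\beta>d/4$. Compactness and the spectral gap hold if also $\beta<r(1-s_0)/(1-r)$.
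\end{exa}

The last example shows that, without symmetry, the conclusions of Theorem \ref{T1}(1) and (2) do not imply a spectral gap.

\begin{exa}\label{E3}
On $\R^2$ let $A=\nabla\varphi$ with $\varphi(x)=(1+x_1^2+(x_1-x_2)^2)^{1/2}$, and let a standard Brownian motion $W$ act on $x_1$ only. Then Theorem \ref{T1}(1) and (2) apply, but $\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}=1$ for every $t>0$.
\end{exa}

\begin{proof}
The function $\varphi$ is convex, and $\<\nabla\varphi(x),x\>=\varphi-1/\varphi\to\infty$ as $|x|\to\infty$. So an invariant probability measure $\mu$ exists. The drift is smooth, and bounded together with all its derivatives. On each horizontal line, $\partial_2\varphi$ is analytic and non-constant. Thus H\"ormander's bracket condition holds everywhere, and $P_t$ is strong Feller.

We have $|\partial_1\varphi|\le2$ and $|\partial_2\varphi|\le1$. For $T\ge1$, the event $\{|W_s-10s|\le1\text{ for }s\le T\}$ has probability at least $\e^{-CT}$. On this event, a solution started in a fixed ball of positive measure satisfies $x_1(s)\ge8s-C$ and $|x_2(s)|\le s+C$. Hence $x_2'=(x_1-x_2)/\varphi\ge1/5$ after a fixed time. By invariance, $F(R):=\mu(x_2>R)\ge\e^{-CR}$ for large $R$. So for fixed $t$, the ratio $F(R-t)/F(R+1)$ stays bounded along a sequence $R\to\infty$.

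Let $f=1\wedge(x_2-R)_+$. For large $R$ we have $\Var_\mu(f)\ge F(R+1)/2$. If $x_2\le R-t$, then $f(X_t(x))=0$. Otherwise the solution stays up to time $t$ in the half-plane $\{x_2\ge R-2t\}$, on which $\partial_2\varphi$ is $C/R$-Lipschitz. Comparing two independent solutions from $x$ gives $\Var f(X_t(x))\le C_tR^{-2}$. Therefore
$$1-\frac{\Var_\mu(P_tf)}{\Var_\mu(f)}\le\frac{2C_t}{R^2}\,\frac{F(R-t)}{F(R+1)},$$
which tends to $0$ along the sequence.
\end{proof}

\end{document}
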